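# From estimators to posteriors: optimal contraction in every dominated model and every metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** If a posterior contracts at some rate, an estimator attains that rate. We prove the converse for every dominated model and every pseudo-metric loss: whatever rate an estimator attains uniformly, the posterior of some proper prior attains too. Adaptation transfers over countable families of classes, and over arbitrary families under a moment bound. It can fail without such a bound. For i.i.d. data we obtain exact adaptive rates from one prior that does not depend on the sample size, simultaneously for countably many losses. In particular, one fixed prior adapts to Hölder densities in all $L^p$ norms, $1\le p\le\infty$, with no extra logarithm.

## 1. The problem and previous results

Let $(P^n_\theta)_{\theta\in\Theta}$ be an experiment with data $X^n$, dominated by a σ-finite measure. Let $d$ be a pseudo-metric on a set containing $\Theta$. An estimator is a map $\delta$ from the data to that set such that each $d(\delta(\cdot),\theta)$ is measurable. We write $\Pi(\cdot\mid X^n)$ for the posterior and $\vartheta$ for a draw from it. Where Bayes' formula gives $0/0$, every posterior error probability is counted as 1.

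Posterior contraction yields an estimator with the same rate [GGV, Theorem 2.5]. Hoffmann, Rousseau and Schmidt-Hieber [HRS, Question (I)] asked about the converse, for a general experiment and loss:

> Can we derive a generic construction for a prior with posterior achieving the minimax rate of convergence […]? Can we further make this construction adaptive […]?

A 2026 survey still calls contraction theory for non-intrinsic losses "a major open challenge" [S, §6.4]. The best results I know are the following.

* **Hellinger-type losses.** The theory of [GGV] needs exponentially powerful tests and prior mass on Kullback–Leibler neighbourhoods. Its general construction of priors needs bracketing entropy. This proof strategy fails for general losses [HRS].
* **General losses.** [HRS, Theorem 4.1] gives a conditional answer. It uses an $n$-dependent uniform prior on a finite sieve. For each true parameter one must find a partition of the sieve and injections satisfying likelihood-ratio inequalities. They verify this for white noise and density estimation.
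* **Prior-almost-everywhere results.** Good estimators or tests give good Bayesian behaviour on a set of prior probability one [RBGK, K]. Also, priors whose Bayes *decision rules* have minimax rates exist in principle [RBGK]. Neither fact gives posterior contraction at every parameter.
* **Particular models.** Exact adaptation is known for $L^2$-type losses [GZ, HRS, YK] and for the supremum norm [HRS, N]. The two white-noise priors of [HRS, §3], for $L^2$ and for $L^\infty$, are each suboptimal for the other loss. The sup-norm result of [N] uses an $n$-dependent prior, needs densities bounded away from zero, and loses a factor $\log n$ for smoothness at most $1/2$.

## 2. Results

**Theorem 1.** Let the experiments be dominated and let $\delta_n$ be estimators. In each case below there are proper, countably supported priors with the stated property.

**(a) Minimax rates.** If $\sup_\theta P^n_\theta(d(\delta_n,\theta)>\varepsilon_n)\le\eta_n$ with $\eta_n>0$, there are priors $\pi_n$ with
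$$\sup_\theta E_\theta\Pi_n(d(\vartheta,\theta)>2\varepsilon_n\mid X^n)\le\sqrt{3\eta_n}.$$
If instead $\sup_\theta P^n_\theta(d(\delta_n,\theta)>M_n\varepsilon_n)\to0$ for all $M_n\to\infty$, there are priors with $\sup_\theta E_\theta\Pi_n(d(\vartheta,\theta)>M_n\varepsilon_n\mid X^n)\to0$ for all $M_n\to\infty$.

**(b) Countably many classes.** If $\sup_{\theta\in\Theta_j}P^n_\theta(d(\delta_n,\theta)>\varepsilon_{n,j})\to0$ for each $j\in\mathbb N$, there are priors $\pi_n$ such that, for every $j$,
$$\sup_{\theta\in\Theta_j}E_\theta\Pi_n(d(\vartheta,\theta)>2\varepsilon_{n,j}\mid X^n)\to0.$$

**(c) Arbitrary adaptation.** Fix $n$ and $p>0$. Let $r:\Theta\to(0,\infty)$ satisfy $\inf r>0$ and $E_\theta d(\delta_n,\theta)^p\le r(\theta)^p$ for all $\theta$. There is a prior such that, for all $\theta$ and $T>0$,
$$E_\theta\Pi(d(\vartheta,\theta)>T\,r(\theta)\mid X^n)\le\Big(\frac{3}{1-2^{-p}}\Big)^{1/2}\Big(\frac4T\Big)^{p/2}.$$

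**(d) One prior.** If $\sum_n\eta_n<\infty$ in (a), one prior independent of $n$ satisfies $\sup_\theta E_\theta\Pi(d(\vartheta,\theta)>2\varepsilon_n\mid X^n)\to0$. If the data are defined on a common probability space, this posterior probability also tends to zero almost surely under every $\theta$.

Parts (a) and (b) answer the questions of [HRS] in exactly their sense. No compactness, entropy or likelihood condition is needed. For uncountably many classes, some extra hypothesis is unavoidable.

**Theorem 2.** There are dominated experiments and nested classes $\Theta_\beta$, $0<\beta<1$, with minimax rates $\varepsilon_n(\beta)$, such that:

1. one estimator has $\sup_\beta\sup_{\theta\in\Theta_\beta}P^n_\theta(d(\delta_n,\theta)>\varepsilon_n(\beta))\to0$;
2. for every sequence of priors there is a $\beta$ such that, for infinitely many $n$,
$$\sup_{\theta\in\Theta_\beta}E_\theta\Pi_n(d(\vartheta,\theta)>(n-2)\varepsilon_n(\beta)\mid X^n)>1/10 .$$

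The next theorem combines adaptation with independence of $n$. Its hypothesis involves only estimators that know the class.

**Theorem 3.** Let $X_1,X_2,\dots$ be i.i.d. from $\theta\in\Theta$, where $\Theta$ is a set of distributions that is compact in total variation. Let $b:\Theta\to[0,1]$ be any function (the smoothness), and put $\Theta_a=\{b\ge a\}$. For $s\in\mathbb N$, let $d_s$ be a pseudo-metric whose closed balls in $\Theta$ are closed in total variation, and let $\varepsilon_{s,n}(a)>0$.

Suppose there are $\kappa\in(0,1]$ and constants $\Lambda_s\ge1$, $n_s$ such that the following hold for $n\ge n_s$.

* **(E)** For each $a\in[0,1]$ some estimator has $\sup_{\theta\in\Theta_a}P_\theta^n(d_s(\delta_{s,n,a},\theta)>\varepsilon_{s,n}(a))\le n^{-\kappa}$.
* **(R)** $\varepsilon_{s,n}(a)\le\Lambda_s\,n^{\Lambda_s(a'-a)}\,\varepsilon_{s,n'}(a')$ whenever $a\le a'$ and $n\le n'\le2n$.

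Then there are one Borel prior on $\Theta$ and constants $C_s,c_s>0$ such that, for all $s$, $n$, $\theta$ and $T\ge1$,
$$E_\theta\Pi\big(d_s(\vartheta,\theta)>T\varepsilon_{s,n}(b(\theta))\mid X^n\big)\le C_s(T^{-c_s}+n^{-c_s}).$$

For an application, fix $0<\beta_1<\beta_2$ and a boundary-corrected wavelet basis $(\psi_{jk})$ on $[0,1]$ of regularity greater than $\beta_2$. Let $\mathcal H(\beta)$ be the Hölder–Zygmund ball of probability densities with $|\langle f,\psi_{jk}\rangle|\le B2^{-j(\beta+1/2)}$ for all $j\ge0$ and $k$. The fixed radius $B$ is large enough to admit the uniform density.

**Corollary 4.** There is one prior, independent of $n$, with the following property. For every $p\in[1,\infty]$ and every $M_n\to\infty$,
$$\sup_{\beta\in[\beta_1,\beta_2]}\ \sup_{f\in\mathcal H(\beta)}E_f\Pi\big(\|\vartheta-f\|_p>M_n\rho_{n,p}^{\,\beta/(2\beta+1)}\mid X^n\big)\to0,$$
where $\rho_{n,p}=1/n$ for $p<\infty$ and $\rho_{n,\infty}=(\log n)/n$.

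These are the minimax rates. The densities may vanish, and $\beta_1$ may be arbitrarily small.

**Corollary 5.** Let an i.i.d. model have Hellinger covering numbers with $\log N(\varepsilon_n,\Theta,h)\le n\varepsilon_n^2$, where $\varepsilon_n\to0$ and $n\varepsilon_n^2\ge\log n$. Then the posterior of one fixed prior contracts at Hellinger rate $C\varepsilon_n$, uniformly in expectation and almost surely under each $\theta$. The constant $C$ is universal.

Thus the bracketing assumption in the construction of [GGV, §3] is unnecessary.

### The method and related work

In the Gaussian sequence model, Yano and Komaki [YK] put the prior on the accuracy itself. They mix over signal-to-noise levels with geometric weights. They tune each level to the noise, so that its cost in prior mass is no more than the tests at that level can pay for. The posterior then overshoots the correct complexity by at most a constant factor, and no logarithm appears.

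We proceed by existence arguments. Lemma 6, applied to geometrically weighted accuracy levels, prices prior mass by an estimator's errors. Lemma 7 is a model-free bound on the overshoot.

The maximal-element argument is in the style of Bishop–Phelps and Ekeland, applied to a Brier-type score. Fixed-point theorems were used to turn prior-average statements into pointwise ones by Levin [L] and, for coverage of credible sets, by Müller and Norets [MN].

## 3. Proof of Theorem 1

**Lemma 6.** Consider countably many tasks $i$ with a common parameter set $\Theta$. Task $i$ consists of a dominated experiment $(P^i_\theta)$, an estimator $\delta_i$, a radius $t_i\ge0$ and a weight $w_i>0$. Suppose that $R:\Theta\to(0,\infty)$ satisfies $\inf R>0$ and
$$\sum_iw_iP^i_\theta(d(\delta_i,\theta)>t_i)\le R(\theta)\qquad\text{for all }\theta.$$
Then some countably supported prior satisfies
$$\sum_iw_iE^i_\theta\big[\Pi(d(\vartheta,\theta)>2t_i\mid X)^2\big]\le3R(\theta)\qquad\text{for all }\theta. \tag{1}$$

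*Proof.* All measures on $\Theta$ in this proof are finite and countably supported. Write $|\mu|$ for total mass and $e_\theta$ for the unit mass at $\theta$. Define
$$\Psi_i(\mu)=\inf\big\{q^2|\mu|+2(1-q)\mu(A^c):\ 0\le q\le1,\ A\subset\Theta,\ \operatorname{diam}A\le2t_i\big\}.$$
This functional is increasing in $\mu$ and 2-Lipschitz in the $\ell^1$ norm. We claim that for $h>0$,
$$\Psi_i(\mu+he_\theta)-\Psi_i(\mu)\ge h\Big(\frac{\mu\{d(\cdot,\theta)>2t_i\}}{|\mu|+h}\Big)^2. \tag{2}$$

Fix $A$. For the measure $\mu+he_\theta$, the optimal $q$ is $(\mu+he_\theta)(A^c)/(|\mu|+h)$. The resulting value is at least
$$\Psi_i(\mu)+h\,[\,q^2+2(1-q)1\{\theta\notin A\}\,].$$
If $\theta\notin A$, the bracket equals $1+(1-q)^2\ge1$. If $\theta\in A$, then $A^c\supset\{d(\cdot,\theta)>2t_i\}$, so $q$ is at least the fraction in (2). Taking the infimum over $A$ proves (2).

Let $p^i_\theta$ be densities with respect to a dominating measure $\nu_i$. Put $\mu^i_x(d\theta)=p^i_\theta(x)\mu(d\theta)$, which is finite for almost every $x$, and set
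$$V(\mu)=\sum_iw_i\int\Psi_i(\mu^i_x)\,d\nu_i(x).$$
The integrand is measurable because $\Psi_i$ is Lipschitz on $\ell^1(\operatorname{supp}\mu)$. The functional $V$ is increasing. Choosing $q=0$ and $A=\{\theta:d(\delta_i(x),\theta)\le t_i\}$ gives
$$V(\mu)\le2\int R\,d\mu. \tag{3}$$

By the Halmos–Savage theorem, each experiment has a countable subfamily with the same null sets as the whole family. Let $\mu_0$ charge every point of these subfamilies and satisfy $\int R\,d\mu_0<\infty$. For $\mu\ge\mu_0$ we then have $|\mu^i_x|>0$ almost surely under every $P^i_\theta$.

Let $\mathcal C$ be the set of measures $\mu\ge\mu_0$ such that
$$\int R\,d\mu<\infty\qquad\text{and}\qquad3\int R\,d(\mu-\mu_0)\le V(\mu).$$
It contains $\mu_0$. By (3), every member has $\int R\,d\mu\le3\int R\,d\mu_0$.

Consider the pointwise supremum $\bar\mu$ of a chain in $\mathcal C$. Its $R$-integral is the supremum of the $R$-integrals along the chain. Since $\inf R>0$, it is finite and countably supported. Since $V$ is increasing, $\bar\mu\in\mathcal C$. Zorn's lemma therefore gives a maximal $\mu\in\mathcal C$.

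For every $\theta$ and $h>0$ we have $\mu+he_\theta\notin\mathcal C$. Hence
$$V(\mu+he_\theta)<3\int R\,d(\mu-\mu_0)+3hR(\theta)\le V(\mu)+3hR(\theta).$$
Apply (2) to $\mu^i_x$ with increment $hp^i_\theta(x)$, and divide by $h$:
$$\sum_iw_i\int p^i_\theta(x)\Big(\frac{\mu^i_x\{d(\cdot,\theta)>2t_i\}}{|\mu^i_x|+hp^i_\theta(x)}\Big)^2d\nu_i(x)\le3R(\theta).$$
As $h\downarrow0$, monotone convergence gives (1) for the prior $\mu/|\mu|$. ∎

*Proof of Theorem 1.* In each case we apply Lemma 6 and then $E\Pi\le(E\Pi^2)^{1/2}$.

(a) For the first claim use one task, with $t=\varepsilon_n$, $w=1$ and $R=\eta_n$.

For the second claim, the hypothesis gives constants $K_j$ and integers $m_j\uparrow\infty$ with $\sup_\theta P^n_\theta(d(\delta_n,\theta)>K_j\varepsilon_n)\le4^{-j}$ for $n\ge m_j$. At sample size $n$ use the tasks $j\ge1$ with $m_j\le n$, taking $t_j=K_j\varepsilon_n$, $w_j=2^j$ and $R=1$. For $n\ge m_j$, the expected posterior mass beyond $2K_j\varepsilon_n$ is then at most $(3\cdot2^{-j})^{1/2}$.

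(b) Fix $n$ and $J$. Relabel the first $J$ classes so that their radii satisfy $t_1\le\dots\le t_J$. Let $\eta\in(0,1]$ bound their error probabilities. Put $\gamma=\eta^{1/J}$ and $w_i=\gamma^{-i}$, and let $R(\theta)$ be the larger of 1 and $\sum_iw_iP_\theta^n(d(\delta_n,\theta)>t_i)$.

For $\theta\in\Theta_j$, the terms with $i<j$ are at most $\gamma^{1-j}$, and those with $i\ge j$ are at most $\eta\gamma^{-J}=1$. So $R(\theta)\le J\gamma w_j$. The expected posterior mass beyond $2t_j$ is therefore at most $(3J\eta^{1/J})^{1/2}$. For fixed $J$ we may let $\eta\to0$ with $n$. Now let $J=J_n\to\infty$ sufficiently slowly.

(c) Use the levels $t_i=2^i$ with weights $w_i=2^{ip}$, $i\in\mathbb Z$. Since $\sum_i2^{ip}1\{x>2^i\}\le x^p/(1-2^{-p})$, we may take $R=r^p/(1-2^{-p})$. In (1), keep only the term with $Tr(\theta)/4<2^i\le Tr(\theta)/2$.

(d) Use one task for each $n$, with $t_n=\varepsilon_n$. Choose $w_n\uparrow\infty$ with $\sum w_n\eta_n<\infty$, and let $R$ be this sum. Then (1) gives uniform convergence. It also shows that the squared posterior probabilities are almost surely summable. ∎

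## 4. Proof of Theorem 2

**A cycle.** Fix $J\ge3$. For $i=\sigma J+j$, with $\sigma\in\{0,1\}$ and $1\le j\le J$, put
$$\theta_i=\sigma+J^{-j},\qquad r(\theta_i)=J^{-j}.$$
Indices are read modulo $2J$. Under $\theta_i$, let $X=i+1$ with probability $q_i$, and let $X=i$ otherwise. Here $q_i=1/2$ if $j<J$, and $q_i=1/J$ if $j=J$.

The estimator $\theta_X$ errs by more than $r(\theta)$ with probability at most $1/J$. Also $|\theta_i-\theta_{i+1}|\ge(J-1)r(\theta_{i+1})$ for every $i$.

For any prior weights $\pi_i$, some $\theta$ in the cycle *fails*, meaning that
$$E_\theta\Pi(|\vartheta-\theta|>(J-2)r(\theta)\mid X)>1/10.$$
Suppose not. Under $\theta_{i+1}$, the event $X=i+1$ has probability at least $1/2$. So the posterior of $\theta_i$ given this event is at most $1/5$, which forces $\pi_{i+1}\ge4q_i\pi_i$. Since $\prod_i4q_i=(2^{J+1}/J)^2>1$, all the $\pi_i$ vanish. The posterior is then undefined on the cycle, a contradiction.

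**The model.** Let $\Theta$ be the disjoint union, over $J\ge3$ and integers $0\le t<J^2$, of copies of the $J$-cycle with locations and $r$ multiplied by $J^{-t}$. Let $d$ be the distance between locations. In experiment $n\ge3$ the data reveal the copy containing $\theta$. They also reveal $X$ if that copy has $J=n$, and $\theta$ itself otherwise.

Put $\varepsilon_n(\beta)=n^{-\lceil\beta n^2\rceil}$. Let $\Theta_\beta$ consist of the points of each $J$-cycle with $r(\theta)\le\varepsilon_J(\beta)$.

The estimator above proves claim 1. The rate is minimax: the copy with $J=n$ and $t=\lceil\beta n^2\rceil-1$ contains two points of $\Theta_\beta$ at distance at least $\varepsilon_n(\beta)/2$ whose laws are at total variation distance $1/2$.

Now fix any priors. Each copy with $J=n$ contains a failing point, and this point has $r=n^{-u}$ for some integer $u\in(t,t+n]$. The inequality in claim 2 then holds for every $\beta\in((u-1)/n^2,u/n^2)\cap(0,1)$. Let $O_n$ be the union of these intervals. For each $m$, the set $\bigcup_{n\ge m}O_n$ is open and dense in $(0,1)$. By Baire's theorem, some $\beta$ lies in infinitely many $O_n$. ∎

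## 5. Every finite prior adapts at one of its atoms

In this section $\pi$ is a prior with finite support $\Theta$. We write $\mathbb P$ and $\mathbb E$ for the joint law under which $\vartheta\sim\pi$ and the data are i.i.d. from $\vartheta$. For any event $A$, Doob's $L^2$ inequality gives
$$\mathbb E\max_{n\le m}\mathbb P(A\mid X^n)^2\le4\,\mathbb P(A). \tag{4}$$

**Lemma 7.** For $\kappa\in(0,1]$ there are $\ell_*,C,c>0$, depending only on $\kappa$, with the following property. Let $b:\Theta\to[0,1]$ and $\ell_*\le\ell_0\le L$. For $\ell_0\le\ell\le L$, let $f_\ell$ be a $[0,1]$-valued function of $X^{2^\ell}$ with $\mathbb Ef_\ell\le2^{-\kappa\ell}$. Then there is $\theta^*\in\Theta$ such that, for all these $\ell$, all $n\in[2^{\ell-1},2^\ell]$ and all $M\ge0$,
$$\text{(i)}\quad E_{\theta^*}f_\ell\le C2^{-c\ell},\qquad\qquad\text{(ii)}\quad E_{\theta^*}\Pi\big(b(\vartheta)<b(\theta^*)-M/\ell\mid X^n\big)\le C2^{-cM}.$$

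The proof builds a measure $\Phi$ of how atypical a parameter is. It has the property that passing from the truth to a posterior draw raises $\Phi$ by only $O(1/\ell)$, above a fixed floor. We then minimise a combination of $\Phi$ and $b$.

*Proof.* Put $u=\kappa/4$ and $I=\{(i,k)\in\mathbb Z^2:\ell_0\le i\le L,\ 0\le k\le i\}$. In Step 3 we construct $[0,1]$-valued functions $g_{ik}$ of $X^{2^i}$ with
$$\mathbb Eg_{ik}\le2^{-k},\qquad(i,k)\in I. \tag{5}$$
Given these, define
$$G_{ik}(\theta)=E_\theta g_{ik},\qquad\Phi(\theta)=\max_{(i,k)\in I}\frac{k+5\log_2G_{ik}(\theta)}{i}\in[-\infty,1].$$
Thus
$$G_{ik}(\theta)\le2^{-(k-i\Phi(\theta))/5}. \tag{6}$$

For $v\in[u,1]$, put $I_v=\{(i,k)\in I:k\ge vi\}$ and $\tau_{ik}=2^{-(k-vi)/5}$. Then $\Phi(\theta)\ge v$ if and only if $G_{ik}(\theta)\ge\tau_{ik}$ for some $(i,k)\in I_v$. By (5) and Markov's inequality,
$$\pi(G_{ik}\ge\tau_{ik})\le2^{-vi}\tau_{ik}^4. \tag{7}$$
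For fixed $i$, the numbers $\tau_{ik}^4$ are geometric in $k$ with ratio $2^{-4/5}$. Any sum of them is therefore at most three times its largest term.

**Step 1: the data usually detect a large $\Phi$.** Fix $\ell\in[\ell_0,L]$ and $v\in[u,1]$. For $i<\ell$ write
$$j=\ell-1-i,\qquad t_j=\frac1{j+2},\qquad\omega_j=2^{j/2}t_j^2.$$
Split $X^{2^{\ell-1}}$ into $2^j$ blocks of length $2^i$, and let $\hat G_{ik}$ be the average of $g_{ik}$ over the blocks.

Call $(i,k)\in I_v$ *checkable* if $i<\ell$ and $\tau_{ik}\ge2^{-j/2}$. For each $i$ there are at most $3j+1$ checkable pairs. Define
$$D_{\ell v}=\{\hat G_{ik}\ge(1-t_j)\tau_{ik}\text{ for some checkable }(i,k)\},\qquad A_{\ell v}=\{\Phi(\vartheta)\ge v\}\setminus D_{\ell v}.$$
Both events involve only the $g_{ik}$ with $(i,k)\in I_v$.

Suppose that $(i,k)$ is checkable and $G_{ik}(\theta)\ge\tau_{ik}$. The multiplicative Chernoff bound gives
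$$P_\theta\big(\hat G_{ik}<(1-t_j)\tau_{ik}\big)\le\exp(-2^j\tau_{ik}t_j^2/2)\le e^{-\omega_j/2}.$$
Now sum (7) over three kinds of pairs: those with $i\ge\ell$, the non-checkable ones with $i<\ell$, and the checkable ones. For the last kind, include the factor just obtained. Since $2^{-vi}\le2^{-v\ell}2^{j+1}$ for $i<\ell$,
$$\mathbb P(A_{\ell v})\le3\sum_{i\ge\ell}2^{-vi}+3\cdot2^{-v\ell}\sum_{j\ge0}2^{j+1}\big(2^{-2j}+e^{-\omega_j/2}\big)\le C_12^{-v\ell}. \tag{8}$$
The constant $C_1$ depends only on $u$. This bound uses (5) only on $I_v$.

**Step 2: false detections are rare.** We claim that, with absolute constants $C_2,c_2>0$,
$$\Phi(\theta)\le v-y/\ell\ \text{ and }\ y\ge20\quad\Longrightarrow\quad P_\theta(D_{\ell v})\le C_22^{-c_2y}. \tag{9}$$

Fix a checkable pair. Write $t=t_j\le1/2$, $\tau=\tau_{ik}$ and $a=(1-t)\tau$, so that $a\ge2^{-2t}\tau$. Since $i/\ell\ge t$, inequality (6) gives
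$$G_{ik}(\theta)\le\tau2^{-yt/5}\le ae^{-z},\qquad z=\frac{yt\ln2}{10}.$$
For $g\in[0,1]$ we have $Ee^{zg}\le\exp((e^z-1)Eg)$. Hence
$$P_\theta(\hat G_{ik}\ge a)\le\exp(-2^jaH(z)),\qquad H(z)=z-1+e^{-z}.$$
The function $H$ is convex, $H(0)=0$, and $H(x)\ge x^2/3$ on $[0,1]$. Therefore
$$H(z)\ge(y/20)H(2t\ln2)\ge yt^2/40.$$
Also $2^ja\ge2^{j/2}/2$. A union bound gives
$$P_\theta(D_{\ell v})\le\sum_{j\ge0}(3j+1)e^{-y\omega_j/80}.$$
This proves (9), because the $\omega_j$ are bounded away from zero and grow exponentially.

**Step 3: construction of the $g$'s.** Choose an integer $K\ge1$ with $2^K\ge8C_1$. Put $k_\ell=\lfloor\kappa\ell\rfloor-1$, and take $\ell_*$ large enough that $k_\ell\ge0$.

We define $g_{\ell k}$ recursively over the finite set $I$, in decreasing order of $k/\ell$. Given $(\ell,k)$, let $v=(k+K)/\ell$. If $v\in[u,1]$, put
$$\varphi_{\ell k}=\max_{2^{\ell-1}\le n\le2^\ell}\mathbb P(A_{\ell v}\mid X^n)^2.$$
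Otherwise put $\varphi_{\ell k}=0$. Then set
$$g_{\ell k}=\max\big(\varphi_{\ell k},\ f_\ell1\{k=k_\ell\}\big).$$
There is no circularity: $A_{\ell v}$ involves only pairs whose ratio is at least $v>k/\ell$.

By (4) and (8), $\mathbb E\varphi_{\ell k}\le4C_12^{-k-K}\le2^{-k-1}$. Also $\mathbb Ef_\ell\le2^{-k_\ell-1}$. So (5) holds by induction.

**Step 4: choice of $\theta^*$.** By (7), $\pi(\Phi\ge u)\le3\sum_{i\ge\ell_0}2^{-ui}$, which is less than 1 if $\ell_*$ is large. So some atom has $\Phi<u$.

Let $\theta^*$ minimise $\max(\Phi,u)+ub$ over $\Theta$, and put $\phi=\max(\Phi(\theta^*),u)$. Comparison with that atom gives $\phi\le2u=\kappa/2$. By (6),
$$E_{\theta^*}f_\ell\le G_{\ell k_\ell}(\theta^*)\le2^{-(\kappa\ell/2-2)/5}.$$
This is (i).

For (ii), put $y=uM$. We may assume $y\ge K+21$, since smaller values are covered by enlarging $C$. Let $v=\lfloor\phi\ell+y\rfloor/\ell$, so that
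$$\phi+(y-1)/\ell\le v\le\phi+y/\ell.$$
If $b(\theta)<b(\theta^*)-M/\ell$, minimality of $\theta^*$ gives $\max(\Phi(\theta),u)>\phi+y/\ell$, and hence $\Phi(\theta)\ge v$. If $v>1$, there is no such $\theta$ and (ii) is trivial.

Otherwise let $k=v\ell-K$, so that $(\ell,k)\in I$. The event $D_{\ell v}$ is determined by $X^{2^{\ell-1}}$. For $n\in[2^{\ell-1},2^\ell]$ it follows that
$$\Pi(\Phi(\vartheta)\ge v\mid X^n)\le1_{D_{\ell v}}+\mathbb P(A_{\ell v}\mid X^n)\le1_{D_{\ell v}}+\sqrt{g_{\ell k}}.$$
By (9), Jensen's inequality and (6), the $E_{\theta^*}$-expectation of the right side is at most
$$C_22^{-c_2(y-1)}+2^{-(y-1-K)/10}.$$
This proves (ii). ∎

## 6. Proof of Theorem 3

Since $\Theta$ is compact in total variation, it is dominated by a probability measure $\nu$ and has jointly measurable densities $p_\theta$. The set $\mathcal P(\Theta)$ of Borel priors is weakly compact.

For a prior $\pi$ and a closed set $S\subset\Theta$, put
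$$m^n_{\pi,S}=\int_Sp_{\theta'}^{\otimes n}\,d\pi(\theta'),\qquad m_\pi^n=m^n_{\pi,\Theta},\qquad U_n(\theta,\pi,S)=1-E_\theta\frac{m^n_{\pi,S}(X^n)}{\max(m^n_\pi(X^n),n^{-2})}.$$
Then
$$E_\theta\Pi(S^c\mid X^n)\le U_n(\theta,\pi,S)\le E_\theta\Pi(S^c\mid X^n)+P_\theta(m^n_\pi<n^{-2}). \tag{10}$$

**Step 1: $U_n$ is lower semicontinuous in $\pi$.** Let $\chi:\Theta\to[0,1]$ be continuous. The map $\theta'\mapsto\chi(\theta')p_{\theta'}^{\otimes n}$ is continuous into $L^1(\nu^n)$. By a partition of unity, it is a uniform limit of finite sums of continuous scalar functions times fixed elements of $L^1$. Hence $\pi\mapsto\int\chi(\theta')p_{\theta'}^{\otimes n}d\pi(\theta')$ is continuous from the weak topology into $L^1(\nu^n)$.

By bounded convergence in measure, $U_n$ is continuous in $\pi$ when $1_S$ is replaced by $\chi$. Taking $\chi\downarrow1_S$ exhibits $U_n$ as a supremum of continuous functions.

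**Step 2: every finite prior works at one of its atoms.** For each $\ell$, write $N=2^{\ell-1}$ and $\mathcal S_\ell=\{s\le\ell:n_s\le N\}$. Let $\pi$ have finite support.

Let $B_\ell$ be the event that, for some $s\in\mathcal S_\ell$ and some $a\in\{0,1/\ell,\dots,1\}$,
$$b(\vartheta)\ge a\qquad\text{and}\qquad d_s(\delta_{s,N,a}(X^N),\vartheta)>\varepsilon_{s,N}(a).$$
By (E), $\mathbb P(B_\ell)\le\ell(\ell+1)N^{-\kappa}$. Define
$$f_\ell=\max_{N\le n<2N}\max\Big(\mathbb P(B_\ell\mid X^n)^2,\ 1\{m_\pi^n(X^n)<n^{-2}\}\Big).$$
Since $\nu^n$ is a probability measure, $\mathbb P(m_\pi^n<n^{-2})\le n^{-2}$. With (4), this gives
$$\mathbb Ef_\ell\le4\ell(\ell+1)N^{-\kappa}+N^{-1}\le2^{-\kappa\ell/2}$$
for $\ell\ge\ell_0$. We choose $\ell_0\ge\ell_*(\kappa/2)$ depending only on $\kappa$.

For any $L\ge\ell_0$, Lemma 7 with $\kappa/2$ now gives an atom $\theta^*$. Fix
$$\ell_0\le\ell\le L,\qquad N\le n<2N,\qquad s\in\mathcal S_\ell,\qquad M\ge0. \tag{11}$$
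Let $a$ be the largest multiple of $1/\ell$ not exceeding $\max(b(\theta^*)-M/\ell,0)$. Then $\theta^*\in\Theta_a$ and $b(\theta^*)-a\le(M+1)/\ell$. By (R),
$$2\varepsilon_{s,N}(a)\le T_s(M)\,\varepsilon_{s,n}(b(\theta^*)),\qquad T_s(M):=2\Lambda_s2^{\Lambda_s(M+1)}.$$

With $P_{\theta^*}$-probability at least $1-N^{-\kappa}$, we have $d_s(\delta_{s,N,a},\theta^*)\le\varepsilon_{s,N}(a)$. On this event the triangle inequality gives
$$\Pi\big(d_s(\vartheta,\theta^*)>2\varepsilon_{s,N}(a)\mid X^n\big)\le\Pi(b(\vartheta)<a\mid X^n)+\mathbb P(B_\ell\mid X^n).$$
Lemma 7(ii) controls the expectation of the first term. The second term is at most $\sqrt{f_\ell}$, and $P_{\theta^*}(m_\pi^n<n^{-2})\le E_{\theta^*}f_\ell$. Lemma 7(i) controls both of these.

By (10), the following therefore holds at $\theta=\theta^*$ for all choices in (11):
$$U_n\Big(\theta,\pi,\big\{\theta'\in\Theta:d_s(\theta',\theta)\le T_s(M)\varepsilon_{s,n}(b(\theta))\big\}\Big)\le C'(2^{-c'M}+2^{-c'\ell}). \tag{12}$$
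Here $C'$ and $c'$ depend only on $\kappa$.

**Step 3: one prior works everywhere.** Let $\mathcal K_{\theta,L}$ be the set of $\pi\in\mathcal P(\Theta)$ that satisfy (12) at $\theta$ for all choices in (11). By Step 1 it is closed. It decreases as $L$ increases.

We use the Knaster–Kuratowski–Mazurkiewicz lemma. It states that closed sets indexed by the vertices of a simplex have a common point, provided each face is covered by the sets indexed by its own vertices.

Let $F\subset\Theta$ be finite. By Step 2, every prior on $F$ belongs to $\mathcal K_{\theta,L}$ for some $\theta$ in its support. This is the covering hypothesis for the simplex $\mathcal P(F)$, so $\bigcap_{\theta\in F}\mathcal K_{\theta,L}\ne\emptyset$. By compactness of $\mathcal P(\Theta)$, some prior lies in every $\mathcal K_{\theta,L}$.

For this prior, use the left inequality of (10), and choose $M$ with $T_s(M)=T$. This proves the theorem when $n$ and $T$ exceed constants depending on $s$. The remaining cases follow by enlarging $C_s$. ∎

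## 7. Proofs of the corollaries

**Corollary 4.** The set $\Theta=\mathcal H(\beta_1)$ is compact in the supremum norm, because its wavelet series converge uniformly. It is therefore compact in total variation, and the two topologies agree on it.

Let $b(f)$ be the largest $\beta\le\beta_2$ with $f\in\mathcal H(\beta)$, rescaled affinely to $[0,1]$. We apply Theorem 3 to the $L^p$ distances with $p\in\{2,3,\dots\}\cup\{\infty\}$. Other values of $p$ follow by monotonicity of the norms. Condition (R) holds because $\beta/(2\beta+1)$ is Lipschitz.

It remains to check (E), which is classical (see [GN, Chapter 5]). Let $K_J$ be the projection onto levels $j<J$, and let $\hat f_J=n^{-1}\sum_mK_J(\cdot,X_m)$. Choose $2^J\asymp\rho_{n,p}^{-1/(2\beta+1)}$ and write $Z=\hat f_J-K_Jf$. The bias satisfies $\|f-K_Jf\|_\infty\le C2^{-J\beta}$, which is of the required order.

For $p=\infty$, Bernstein's inequality and a union bound show that all coefficients of $Z$ are at most $C\sqrt{(\log n)/n}$, with probability at least $1-1/n$. On that event $\|Z\|_\infty\le C\sqrt{2^J(\log n)/n}$.

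For $2\le p<\infty$, Rosenthal's inequality gives $E\|Z\|_p\le C_p\sqrt{2^J/n}$. By duality, $\|Z\|_p$ is the supremum of the centred empirical averages of $K_Jg$ over $\|g\|_{p/(p-1)}\le1$. Since $|K_J(x,y)|\le C2^J$, interpolation bounds these functions by $C2^{J(1-1/p)}$ and their variances by $C2^{J(1-2/p)}$. Talagrand's inequality then gives, with probability at least $1-1/n$,
$$\|Z\|_p\le C_p\sqrt{2^J/n}\,\Big(1+2^{-J/p}\sqrt{\log n}+\sqrt{2^J/n}\,\log n\Big).$$
The bracket is at most 3 for $n\ge n_p$, uniformly in $\beta\in[\beta_1,\beta_2]$. So (E) holds with $\kappa=1$. ∎

**Corollary 5.** The model is totally bounded, hence dominated. Under the entropy bound, the Le Cam–Birgé estimator [B] satisfies
$$\sup_\theta P_\theta^n(h(\delta_n,\theta)>C_0\varepsilon_n)\le e^{-2n\varepsilon_n^2}\le n^{-2}$$
for a universal $C_0$. Apply Theorem 1(d). ∎

## 8. Scope

These results settle whether optimal priors exist. They do not give computable priors, and they do not analyse a prior chosen in advance. The priors may depend on the losses. Theorem 3 needs compactness, while Theorem 1 does not. The conclusions of Theorem 1(c), Theorem 3 and Corollary 4 use the usual factor $M_n\to\infty$, whereas the model-specific results of [HRS, N] have a fixed constant.

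## References

[B] L. Birgé, Approximation dans les espaces métriques et théorie de l'estimation, *Z. Wahrsch. Verw. Gebiete* 65 (1983).

[GGV] S. Ghosal, J. K. Ghosh, A. van der Vaart, Convergence rates of posterior distributions, *Ann. Statist.* 28 (2000).

[GN] E. Giné, R. Nickl, *Mathematical Foundations of Infinite-Dimensional Statistical Models*, Cambridge University Press, 2016.

[GZ] C. Gao, H. Zhou, Rate exact Bayesian adaptation with modified block priors, *Ann. Statist.* 44 (2016).

[HRS] M. Hoffmann, J. Rousseau, J. Schmidt-Hieber, On adaptive posterior concentration rates, *Ann. Statist.* 43 (2015).

[K] B. Kleijn, Frequentist validity of Bayesian limits, *Ann. Statist.* 49 (2021).

[L] L. Levin, Uniform tests of randomness, *Soviet Math. Dokl.* 17 (1976).

[MN] U. Müller, A. Norets, Coverage inducing priors in nonstandard inference problems, *J. Amer. Statist. Assoc.* 111 (2016).

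[N] Z. Naulet, Adaptive Bayesian density estimation in sup-norm, *Bernoulli* 28 (2022).

[RBGK] Y. Ritov, P. Bickel, A. Gamst, B. Kleijn, The Bayesian analysis of complex, high-dimensional models: can it be CODA?, *Statist. Sci.* 29 (2014).

[S] *High-Dimensional Statistics: Reflections on Progress and Open Problems*, arXiv:2605.05076 (2026).

[YK] K. Yano, F. Komaki, Non-asymptotic Bayesian minimax adaptation, arXiv:1609.00940.
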